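\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wtM}{\widetilde{M}}
\newcommand{\wtS}{\widetilde{S}}
\newcommand{\whG}{\widehat{\Gamma}}
\newcommand{\tmax}{\theta^{\rm max}}
\DeclareMathOperator{\ind}{ind}

\title[The twisted index of enlargeable manifolds]{Unitary perturbations and \\ the twisted index of enlargeable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pennig's theorem that the twisted index obstruction $\tmax(M)$ is non-zero for enlargeable manifolds with spin universal cover, where infinite covers are allowed. If the index vanished, the bounded transform of the Dirac operator would have a unitary compact perturbation. On a sufficiently large cover this unitary almost commutes with the pullback of the Bott projection, which forces the degree to be zero.
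\end{abstract}

\maketitle

\section{Introduction}
Rosenberg's index $\alpha(M)$ of a closed spin manifold lies in the $K$-theory of a group $C^*$-algebra of $\pi_1(M)$ and obstructs positive scalar curvature \cite{Rosenberg}. If only the universal cover $\wtM$ is spin, there is still such an obstruction $\theta(M)$, with values in the $K$-theory of a \emph{twisted} group $C^*$-algebra \cite{Rosenberg,Stolz}. A more geometric obstruction is enlargeability, due to Gromov and Lawson \cite{GL1,GL2}. Hanke and Schick proved that the maximal version of $\alpha(M)$ detects it \cite{HS1,HS2}, and Pennig carried their theorem over to the twisted case \cite{Pennig}. The purpose of this note is a simpler proof of his result.

\begin{mainthm}
Let $M$ be a closed oriented manifold of even dimension $n\geq 3$ whose universal cover is spin. If $M$ is enlargeable (Definition~\ref{def:enl}), then
\[
\tmax(M)\neq 0 .
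\]
\end{mainthm}

The proofs in \cite{HS2,Pennig} turn a sequence of covers into a sequence of almost flat Hilbert module bundles. Their indices are computed from an index formula with $C^*$-coefficients, using a trace on a dense subalgebra. The bundles are then assembled into a flat one over an algebra $\prod C_i/\bigoplus C_i$, whose $K$-theory has to be analysed. In \cite{Pennig} all this is done for modules over bundle gerbes. A second method, due to Hanke, Kotschick, Roe and Schick \cite{HKRS}, treats ${\rm Spin}^c$ manifolds and even the reduced algebra. For general covers it needs the coarse assembly map with coefficients for a union of growing spheres, together with Atiyah's $L^2$-index theorem.

We use none of these constructions. Suppose that $\tmax(M)=0$. Then the bounded transform of the Dirac operator has a \emph{unitary} compact perturbation $U$. This one operator induces a unitary $\bar U$ on the ordinary $L^2$-spinors of every spin cover $\bar M$, and $\bar U$ almost commutes with slowly varying functions, uniformly in the cover. If $p$ is the pullback of the Bott projection along a sufficiently contracting map $f\colon\bar M\to S^n$, then $p\bar Up$ is therefore invertible. But its Fredholm index is $\pm\deg f$. Only one cover enters, finite and infinite covers are treated alike, and the only index that has to be known is that of the Bott element on $\R^n$.

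The outline is that of Gromov and Lawson, with $U$ in place of the spectral gap given by the Lichnerowicz formula, and the individual ingredients are not new. That index zero yields an invertible compact perturbation is part of the Fredholm theory over $C^*$-algebras \cite{Mingo,WO}. Invertible perturbations were combined with almost flat coefficients by Hilsum and Skandalis for the signature operator \cite{HiSk}, and were used for Dirac operators by Piazza and Schick \cite{PS}. Detecting higher indices by Lipschitz classes goes back to Connes, Gromov and Moscovici \cite{CGM}. The closest form of this idea that we know is the pairing of Guo and Yu between quantitative $K$-theory and Lipschitz projections \cite{GY}. Our commutator condition is a version, uniform over covers, of the one studied by \v{S}pakula and Tikuisis \cite{ST}. What we add is the observation that applying these estimates to a single unitary proves the theorem directly, with no need to construct a homomorphism on $K$-theory.

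\medskip
\paragraph{\bf Notation}
From now on $M$ is a closed connected oriented Riemannian manifold of even dimension $n\geq 4$ with $\wtM$ spin. Its fundamental group $\Gamma$ acts on $\wtM$ from the left. Covers are connected and carry the lifted metric and orientation. We write $(\cdot,\cdot)$ for scalar and $\langle\cdot,\cdot\rangle$ for $C^*$-valued inner products; both are linear in the second variable. An operator $T$ on $L^2$-spinors over $X$ is \emph{locally compact} if $hT$ and $Th$ are compact for all $h\in C_0(X)$. For Hilbert modules we refer to \cite{Lance}.

\section{The twisted index and spin covers}
We first recall the definition of $\tmax(M)$. Since $n\geq 3$, the principal spin bundle $P_{\rm Spin}(\wtM)$ is simply connected, so it is the universal cover of the frame bundle $P_{SO}(M)$. Its deck group $\whG\cong\pi_1(P_{SO}(M))$ consists of the two lifts of each element of $\Gamma$ and is a central extension
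\[
1\to\{1,z\}\to\whG\to\Gamma\to 1 .
\]
It acts on the complex spinor bundle $\wtS=\wtS^+\oplus\wtS^-$ of $\wtM$, preserving all structure, and $z$ acts as $-1$. The maximal twisted group $C^*$-algebra is
\[
A=C^*_{\rm max}(\whG\to\Gamma)=\tfrac12(1-z)\,C^*_{\rm max}(\whG).
\]
Let $u_g\in A$ be the image of $g\in\whG$. Every unitary representation of $\whG$ in which $z$ acts as $-1$ extends to $A$.

The action $g(v\otimes a)=gv\otimes u_ga$ on $\wtS\otimes A$ factors through $\Gamma$. The quotient is a graded Hilbert $A$-module bundle $W\to M$, and the Dirac operator of $\wtM$ induces an operator $D$ on the Hilbert $A$-module $\E=\E^+\oplus\E^-$ of $L^2$-sections of $W$. By elliptic theory over $C^*$-algebras (\cite{MF}, see also \cite{HPS}), the closure of $D$ is regular and self-adjoint and has compact resolvent. Hence the part $F^+\colon\E^+\to\E^-$ of
\[
F=D(1+D^2)^{-1/2}
\]
is unitary modulo compact operators.

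\begin{definition}
The \emph{maximal twisted index} of $M$ is $\tmax(M)=\ind F^+\in K_0(A)$.
\end{definition}

\begin{remark}
This is the invariant of \cite{Pennig}. There $W$ is written $Q(S\boxtimes\mathcal V_{\rm max})$, where the trivialization $Q$ corresponds to the double cover $P_{\rm Spin}(\wtM)\to P_{SO}(M)\times_M\wtM$. Another choice of $Q$ tensors $W$ with the flat line bundle of a character $\chi\colon\Gamma\to\{\pm1\}$. This changes the index by the automorphism $u_g\mapsto\chi(g)u_g$ of $A$ and does not affect its non-vanishing.
\end{remark}

Let $\mathcal C=C_c^\infty(\wtM,\wtS)$. We embed $\mathcal C$ into $\E$ by $s\mapsto\sum_{\gamma\in\Gamma}\hat\gamma s\otimes u_{\hat\gamma}$. Here $\hat\gamma\in\whG$ is either lift of $\gamma$; the summands do not depend on the choice. On $\mathcal C$, the operator $D$ is the Dirac operator of $\wtM$, and
\begin{equation}\label{eq:module}
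s\,u_g=g^{-1}s,\qquad \langle s,t\rangle=\sum_{\gamma\in\Gamma}(s,\hat\gamma t)\,u_{\hat\gamma}.
\end{equation}
Call $s\in\mathcal C$ \emph{small} if its support maps injectively to $M$. Over an evenly covered open set $O\subset M$ with sheet $\widetilde O$ we have $W|_O\cong\wtS|_{\widetilde O}\otimes A$. A partition of unity thus shows that the small spinors span $\mathcal C$ and that $\mathcal C$ is dense in $\E$. Taking for $O$ the complement of a cut locus, which has full measure, we also get
\begin{equation}\label{eq:standard}
\E^\pm\cong L^2(\widetilde O,\wtS^\pm)\otimes A\cong\ell^2(A).
\end{equation}

\subsection{Transfer to a spin cover}
By a \emph{spin cover} we mean a cover $\bar M=\bar\Gamma\backslash\wtM$ of $M$ together with a spin structure. This structure pulls back to the unique one on $\wtM$, so it determines a subgroup $\Lambda\subset\whG$ that maps isomorphically onto $\bar\Gamma$. The spinor bundle of $\bar M$ is $\bar S=\Lambda\backslash\wtS$. Its Dirac operator $\bar D$ is essentially self-adjoint, because $\bar M$ is complete. The map
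\[
\mathcal C\to C_c^\infty(\bar M,\bar S),\qquad s\mapsto\bar s=\sum_{\lambda\in\Lambda}\lambda s,
\]
is onto by a partition of unity, and $\overline{Ds}=\bar D\bar s$. Fix a subset $\mathcal R\subset\whG$ that maps bijectively onto $\bar\Gamma\backslash\Gamma$.

\begin{lemma}\label{lem:transfer}
There is a unital, grading-preserving $*$-homomorphism $T\mapsto\bar T$ from the adjointable operators on $\E$ to the bounded operators on $L^2(\bar M,\bar S)$ with the following properties.
\begin{enumerate}[a)]
\item $\bar F=\bar D(1+\bar D^2)^{-1/2}$.
\item If $K=s\langle t,\cdot\rangle$ with $s,t\in\mathcal C$, then
$\bar K=\sum_{g\in\mathcal R}s_g\,(t_g,\cdot)$ on $C_c^\infty(\bar M,\bar S)$, where $s_g=\overline{gs}$ and $t_g=\overline{gt}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $z$ acts as $-1$ on the subrepresentation of $\ell^2(\whG/\Lambda)$ generated by the unit vector $(\delta_\Lambda-\delta_{z\Lambda})/\sqrt2$. So this vector defines a state $\varphi$ on $A$, with $\varphi(u_g)=1$ for $g\in\Lambda$ and $\varphi(u_g)=0$ for $g\notin\Lambda\cup z\Lambda$. By \eqref{eq:module},
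\[
\varphi(\langle s,t\rangle)=\sum_{\lambda\in\Lambda}(s,\lambda t)=(\bar s,\bar t).
\]
Hence $s\mapsto\bar s$ extends to a map $\E\to L^2(\bar M,\bar S)$ with dense range, and $\varphi(\langle v,w\rangle)=(\bar v,\bar w)$ for all $v,w\in\E$. Since $\langle Tv,Tv\rangle\leq\|T\|^2\langle v,v\rangle$, the rule $\bar T\bar v=\overline{Tv}$ defines the required homomorphism.

a) Both $\overline{(D\pm i)^{-1}}$ and $(\bar D\pm i)^{-1}$ send $(\bar D\pm i)\bar s$ to $\bar s$ for $s\in\mathcal C$. These vectors are dense, so the two operators agree. It follows that $\overline{\psi(D)}=\psi(\bar D)$ for all $\psi\in C_0(\R)$. Now use $Fs=(1+D^2)^{-1/2}Ds$.

b) The products $\lambda g$ with $\lambda\in\Lambda$ and $g\in\mathcal R$ contain exactly one lift of each element of $\Gamma$. For $r\in\mathcal C$ we therefore obtain from \eqref{eq:module} the finite sum
\[
Kr=\sum_{\gamma\in\Gamma}(\hat\gamma t,r)\,\hat\gamma s=\sum_{g\in\mathcal R}\sum_{\lambda\in\Lambda}(\lambda gt,r)\,\lambda gs .
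\]
The claim follows because $\overline{\lambda gs}=s_g$ and $\sum_\lambda(\lambda gt,r)=(t_g,\bar r)$.
\end{proof}

\section{Index theory with unitary perturbations}

\subsection{Commutators with Lipschitz functions}

\begin{definition}\label{def:ql}
An adjointable operator $T$ on $\E$ is \emph{uniformly quasi-local} if for every $\delta>0$ there is an $L>0$ such that $\|[\bar T,h]\|\leq\delta$ for all spin covers $\bar M$ and all $L$-Lipschitz functions $h\colon\bar M\to[-1,1]$.
\end{definition}

These operators form a norm-closed linear subspace, since $\|[\bar T,h]\|\leq2\|T\|$. We regard operators $\E^+\to\E^-$ as operators on $\E$ that vanish on $\E^-$.

\begin{lemma}\label{lem:ql}
The operator $F^+$ and all compact operators $K$ on $\E$ are uniformly quasi-local. Moreover, $\bar K$ is locally compact on every spin cover.
\end{lemma}

\begin{proof}
Let $h\colon\bar M\to[-1,1]$ be $L$-Lipschitz. It preserves the domain of $\bar D$, and $[\bar D,h]$ is Clifford multiplication by $dh$. Hence $\|[(\bar D\pm i\mu)^{-1},h]\|\leq L/\mu^2$ for $\mu>0$. By Lemma~\ref{lem:transfer}~a) and the spectral theorem we have the strongly convergent integral (cf.\ \cite{BJ})
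\[
\bar F=\frac1\pi\int_0^\infty\Big(\big(\bar D+i\sqrt{1+\tau^2}\,\big)^{-1}+\big(\bar D-i\sqrt{1+\tau^2}\,\big)^{-1}\Big)\,d\tau .
\]
So $\|[\bar F,h]\|\leq\frac2\pi\int_0^\infty L(1+\tau^2)^{-1}d\tau=L$. The same bound holds for $\bar F^+$, as $h$ commutes with the grading.

Both claims about $K$ pass to linear combinations and norm limits. We may thus assume that $K=s\langle t,\cdot\rangle$ with $s$ and $t$ small. Choose a ball in $\wtM$, with centre $x$ and radius $R$, that contains both supports, and let $x_g\in\bar M$ be the image of $gx$. The spinors $s_g$, $g\in\mathcal R$, have pairwise disjoint supports and $L^2$-norm $\|s\|$, and $s_g$ is supported within distance $R$ of $x_g$. The analogous statements hold for the $t_g$. With $h_g=h-h(x_g)$, Lemma~\ref{lem:transfer}~b) gives
\[
[\bar K,h]=\sum_{g\in\mathcal R}s_g\,(h_gt_g,\cdot)-\sum_{g\in\mathcal R}h_gs_g\,(t_g,\cdot).
\]
For orthogonal families $(v_g)$ and $(w_g)$, the operator $\sum_g v_g(w_g,\cdot)$ has norm at most $\sup_g\|v_g\|\|w_g\|$. Since $|h_g|\leq LR$ on the supports of $s_g$ and $t_g$, we get
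\[
\|[\bar K,h]\|\leq2LR\,\|s\|\,\|t\|,
\]
a bound that does not depend on the cover. Finally, the $x_g$ enumerate a fibre of $\bar M\to M$, so a compact set meets only finitely many of the supports. Thus $k\bar K$ and $\bar Kk$ have finite rank for $k\in C_c(\bar M)$.
\end{proof}

\subsection{Unitary perturbations}
The next lemma is standard \cite{Mingo,WO}. We include its proof, as it is the only place where the vanishing of the index will be used.

\begin{lemma}\label{lem:unitary}
Let $T$ be an adjointable operator on $\ell^2(A)$ that is unitary modulo compact operators and has index $0\in K_0(A)$. Then there is a unitary $U$ such that $U-T$ is compact.
\end{lemma}

\begin{proof}
Let $Q_m$ be the projection that kills the first $m$ coordinates. For large $m$ the compact operator $C=Q_m(T^*T-1)Q_m$ has norm less than $1$. Then $V=TQ_m(1+C)^{-1/2}$ satisfies $V^*V=Q_m$, and $V-T$ is compact. The projection $1-VV^*$ is compact, so its range $N$ is finitely generated and projective, and $\ind T=[A^m]-[N]$. Since this is zero, there is a unitary isomorphism $A^{m+k}\cong N\oplus A^k$ for some $k$. The partial isometry $VQ_{m+k}$ has kernel $A^{m+k}$, and the orthogonal complement of its range is isomorphic to $N\oplus A^k$. Adding a unitary between these two finitely generated modules gives $U$.
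\end{proof}

Let $c_0,\dots,c_n$ be anticommuting self-adjoint unitary matrices of size $2^{n/2}$. The \emph{Bott projection} on $S^n\subset\R^{n+1}$ is
\[
b(x)=\tfrac12\Big(1+\sum_{j=0}^n x_jc_j\Big).
\]
For any $y\in S^n$, the class $\beta=[b]-[b(y)]$ generates $\widetilde K^0(S^n)\cong\Z$ \cite{ABS}.

Let $X$ be a complete $n$-dimensional spin manifold, and let $F_X$ be the bounded transform of its Dirac operator. We need two textbook facts about $K$-homology \cite[Chapters 8, 10 and 11]{HR}.
\begin{enumerate}[(i)]
\item $F_X^+$ defines an even Fredholm module over $C_0(X)$. Its class $[X]\in KK(C_0(X),\C)$ is unchanged by locally compact perturbations.
\item The restriction of $[X]$ to an open coordinate ball $B\cong\R^n$ is the Dirac class of $\R^n$. By Bott periodicity, its pairing with a generator of $K^0(B)\cong\Z$ is $\pm1$.
\end{enumerate}
Below, operators on spinors act diagonally on spinors with coefficients in $\C^{2^{n/2}}$, and $pUp$ is regarded as an operator between the ranges of $p$ in the positive and in the negative spinors.

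\begin{lemma}\label{lem:degree}
Let $X$ be as above and connected. Let $U$ be a unitary from the positive to the negative $L^2$-spinors such that $U-F_X^+$ is locally compact. Let $f\colon X\to S^n$ be continuous and constant outside a compact set, and put $p=b\circ f$. Then $pUp$ is Fredholm of index $\pm\deg f$.
\end{lemma}

\begin{proof}
Let $y$ be the value of $f$ at infinity, or any point if $X$ is compact, and put $q=b(y)$. Then $f^*\beta=[p]-[q]\in K_0(C_0(X))$. By (i), $U$ represents $[X]$. Being unitary, it even defines a Fredholm module over $C_0(X)+\C1$. By the definition of the index pairing \cite[Section 8.7]{HR}, the operators $pUp$ and $qUq$ are therefore Fredholm, and
\[
\langle f^*\beta,[X]\rangle=\ind(pUp)-\ind(qUq)=\ind(pUp).
\]
The last equality holds because the constant matrix $q$ commutes with $U$.

To compute the left side, choose a compact connected submanifold $Y\subset X$ of codimension zero such that $f=y$ outside its interior. Let $\kappa\colon X\to S^n$ identify a coordinate ball $B\subset Y$ with $S^n\setminus\{y\}$, preserving orientation, and send the rest of $X$ to $y$. By Hopf's theorem, maps $(Y,\partial Y)\to(S^n,y)$ are classified up to homotopy by their degree. So $f$ is homotopic, through maps equal to $y$ outside $Y$, to the composite of $\kappa$ with a based self-map of $S^n$ of degree $\deg f$. Hence $f^*\beta=(\deg f)\,\kappa^*\beta$. The class $\kappa^*\beta$ is the extension by zero of a generator of $K^0(B)$, so $\langle\kappa^*\beta,[X]\rangle=\pm1$ by (ii).
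\end{proof}

\section{Non-vanishing for enlargeable manifolds}
We use the same notion of enlargeability as \cite{Pennig}. In particular, the covers may be infinite and need not be regular.

\begin{definition}\label{def:enl}
$M$ is \emph{enlargeable} if for each $\varepsilon>0$ some spin cover $\bar M$ admits an $\varepsilon$-Lipschitz map to the unit sphere $S^n$ that is constant outside a compact set and has non-zero degree.
\end{definition}

\begin{theorem}\label{thm:main}
Let $M$ be a closed oriented manifold of even dimension $n\geq 3$ whose universal cover is spin. If $M$ is enlargeable, then
\[
\tmax(M)\neq0\in K_0\big(C^*_{\rm max}(\whG\to\Gamma)\big).
\]
\end{theorem}

\begin{proof}
Suppose that $\tmax(M)=0$. By \eqref{eq:standard} and Lemma~\ref{lem:unitary} there is a unitary $U\colon\E^+\to\E^-$ such that $U-F^+$ is compact. By Lemma~\ref{lem:ql} it is uniformly quasi-local. Let $L$ be the constant that Definition~\ref{def:ql} provides for $U$ and $\delta=1/(n+1)$.

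Choose a spin cover $\bar M$ and an $L$-Lipschitz map $f=(f_0,\dots,f_n)\colon\bar M\to S^n$ as in Definition~\ref{def:enl}, and put $p=b\circ f$. By Lemma~\ref{lem:transfer}, $\bar U$ is a unitary from the positive to the negative $L^2$-spinors of $\bar M$. By Lemma~\ref{lem:ql}, $\bar U-\bar F^+$ is locally compact. So Lemma~\ref{lem:degree} gives
\[
\ind(p\bar Up)=\pm\deg f\neq0 .
\]
On the other hand, each $f_j\colon\bar M\to[-1,1]$ is $L$-Lipschitz, whence
\[
\|[\bar U,p]\|\leq\frac12\sum_{j=0}^n\|[\bar U,f_j]\|\leq\frac12 .
\]
Thus $(1-p)\bar Up$ and $p\bar U(1-p)$ have norm at most $\frac12$. For $T=p\bar Up$ it follows that
\[
T^*T=p-p\bar U^*(1-p)\bar Up\geq\tfrac34\,p,\qquad TT^*=p-p\bar U(1-p)\bar U^*p\geq\tfrac34\,p .
\]
So $T$ is invertible and has index zero, a contradiction.
\end{proof}

\begin{remark}
The proof also shows that $\tmax(M)$ has infinite order. If $k\,\tmax(M)=0$ with $k\geq1$, apply Lemma~\ref{lem:unitary} to the sum of $k$ copies of $F^+$. The resulting unitary is a $k\times k$ matrix with uniformly quasi-local entries, and the same argument gives $k\deg f=0$.

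The maximal norm was needed only for the existence of the state $\varphi$ in Lemma~\ref{lem:transfer}. For $\bar M=\wtM$ this state is the canonical trace. So if the universal cover can be used for every $\varepsilon$, the proof applies to the reduced twisted algebra as well; compare \cite{HKRS}. We did use control of lengths and not just of areas, so we make no claim about area-enlargeable manifolds, which are treated in the spin case in \cite{HS1,HS2}.
\end{remark}

\end{document}
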